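\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sm}{sum}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[$K_2$ of Tate curves]
{A short proof of the surjectivity of the $p$-adic regulator
on $K_2$ of Tate curves}
\author{Claude}
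\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For a nonsingular projective variety $X$ over a finite extension $K$
of $\Q_p$, the theory of Chern classes (\cite{gillet}, \cite{soule1})
provides the {\it $p$-adic regulators}
$$
c_{i,j}:K_i(X)\lra H^{2j-i}_\et(X,\Z_p(j)).
$$
One would like to know when the image spans the cohomology over $\Q_p$.
In this paper we give a short and purely local proof of the following
answer for $K_2$ of Tate curves.

\begin{thm}[Asakura {\cite{asakura}} Thm.~1.1]\label{mainthm}
Assume that the finite extension $K/\Q_p$ lies in $\Q_p(\zeta)$ for a
root of unity $\zeta$. For any $q\in K^*$ with $\ord(q)>0$, the Tate
curve $E=K^*/q^\Z$ has a surjective regulator
$$
c_{2,2}:K_2(E)\ot\Q_p\lra H^2_\et(E,\Q_p(2)).
$$
\end{thm}

Neither $p=2$ nor wild ramification is excluded. Combined with Suslin's
exact sequence, the theorem gives integral surjectivity and the
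finiteness of the $p$-power torsion of $K_1(E)$; for these deductions
see \cite{asakura} \S 9. (All our references to \cite{asakura} are to
the arXiv version.)

\medskip

The proof runs as follows. The target of the regulator is
$H^1(K,T_pE(1))\ot\Q$. Let $f$ be a function on $E$ whose divisor is
supported on torsion points of order prime to $p$, and let $P\in E(L)$
be a torsion point with $p$-primary component $P'\in E[p^n]$.
A computation with divisors shows that a fixed multiple of
\begin{equation}\label{class}
\Cor_{L/K}\bigl(\delta(f(P))\cup P'\bigr),\qquad
\delta=\text{the Kummer map},
\end{equation}
comes from $K_2(E)$ modulo $p^n$, up to torsion
(Proposition \ref{key}). We use a single function $f$, chosen so that
$f(u)$ is close to $1-u$ near the circle $|u|=1$, and two kinds of
points $P$. The weight filtration cuts the target into a quotient
$H^1(K,\Q_p(1))$ and the image of $H^1(K,\Q_p(2))$.
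The $p^n$-th roots of $\zeta q^{\pm1}$ give the elements
$1-\zeta q^{\pm1}$, which span the first piece (Part I).
The roots of unity give the second piece (Part II). The reason is that
only the values of $f$ modulo $p$ matter there, and modulo $p$ a unit
of a local cyclotomic field is a polynomial in $\zeta_{p^n}$ over a
finite field, which we can factor.

\medskip

The $l$-adic analogue of Theorem \ref{mainthm} for $l\neq p$ is due to
T.~Sato \cite{sato} (see Remark \ref{ladic}). For $l=p$, the only
earlier proof known to us is Asakura's. He treats the first piece by
an explicit formula for symbols of theta functions. For the second he
degenerates $E$ to a nodal curve, passes to $K_3$ and the Bloch group
through the $K$-theory of simplicial schemes, and then uses the
theorems of Borel and Soul\'e on number fields and a global-to-local
argument. None of these is needed here, and no result of
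\cite{asakura} is used. Our inputs are the formal properties of
$c_{2,2}$, Tate's uniformization and local duality. We do keep three
ideas from \cite{asakura}: the division by weights, the replacement of
$q$ by a large power, and the use of elements of the shape
$1-\zeta q^j$ in Part I.

The other ideas have the following sources. Elements of $K_2$ supported
on torsion points go back to Bloch \cite{bloch} and Beilinson
\cite{beilinson}. Classes of the form \eqref{class} are Soul\'e's
\cite{soule2}. Kings \cite{kings1}, \cite{kings2} related them to
Eisenstein classes by means of the elliptic polylogarithm, and
Proposition \ref{key} is a finite level version of this relation for
$K_2$, for which we give a direct proof. That such classes degenerate
to cyclotomic ones at a cusp is a theme of \cite{HK} and \cite{kings2}.
That norms in the cyclotomic tower are governed by residues modulo $p$
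is familiar from Coleman's power series \cite{coleman} and the field of
norms of Fontaine and Wintenberger \cite{win}. Finally, a statement
close to Part II, the generation of $K_3(K;\Z_p)$ by roots of unity
for $K$ unramified and $p>3$, is proved in \cite{GSWZ} with the
$p$-adic dilogarithm.

\medskip

In \S\ref{prelim} we prove Proposition \ref{key}, which holds for every
elliptic curve over $K$. In \S\ref{tate} we normalize $K$ and $q$ and
define $f$. Parts I and II occupy \S\ref{partI} and \S\ref{partII}.

\section{Preliminaries on $K_2$ and regulators}\label{prelim}
In this section $K$ is any finite extension of $\Q_p$. Throughout the
paper $m$ denotes a power of $p$, and
$\delta:L^*/m\cong H^1(L,\Z/m(1))$ is the Kummer isomorphism. For a
$K$-scheme $X$ we write $\ol X=X\ot_K\ol K$.

\subsection{Galois cohomology}
We use the following theorems of Tate (\cite{serre} II \S 5).
The field $K$ has cohomological dimension $2$. For a finite Galois
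module $M$ the groups $H^i(K,M)$ are finite, and $H^i(K,\Z/m(j))$ is
dual to $H^{2-i}(K,\Z/m(1-j))$. Under this duality corestriction is
adjoint to restriction.

Let $M$ be a free $\Z_p$-module of finite rank with continuous Galois
action. Then $H^1(K,M)$ is a finitely generated $\Z_p$-module, so its
submodules are $p$-adically closed. Moreover $H^1(K,M)/p^r$ injects
into $H^1(K,M/p^r)$. This gives:

\begin{lem}\label{closed}
Let $A\subset H^1(K,M)$ be a $\Z_p$-submodule and $y\in H^1(K,M)$.
If for all large $r$ the image of $y$ in $H^1(K,M/p^r)$ belongs to the
image of $A$, then $y\in A$. \qed
\end{lem}

\subsection{Regulator maps}
Let $X$ be a nonsingular geometrically connected curve over $K$.
The group $H^2_\et(\ol X,\Z_p(2))$ is $0$ or $\Z_p(1)$, so it has no
nonzero Galois invariants. Hence $c_{2,2}$ and the Hochschild--Serre
spectral sequence define a homomorphism
$$
\rho_X:K_2(X)\lra H^1(K,H^1_\et(\ol X,\Z_p(2))).
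$$
As $H^2(K,\Z_p(2))$ is finite by duality, the spectral sequence also
gives
\begin{equation}\label{HS}
H^2_\et(X,\Q_p(2))\cong H^1(K,H^1_\et(\ol X,\Q_p(2))).
\end{equation}
We need two standard properties of $c_{2,2}$
(\cite{gillet}, \cite{soule1}).

\smallskip
\noindent{\bf (R1)} It commutes with pull-backs and, with
$\Q_p$-coefficients, with transfers along finite \'etale maps.
(The second assertion follows from the first. Indeed, after pulling
back to a finite \'etale cover which splits the map, both transfers
become sums, and this pull-back is injective on $\Q_p$-cohomology.)

\smallskip
\noindent{\bf (R2)} For units $f,g$ on $X$ one has
$c_{2,2}\{f,g\}=\pm\,\delta(f)\cup\delta(g)$. Consequently its residue
at a closed point $y$ of the completion of $X$ is, up to a universal
sign, the Kummer class of the tame symbol
$$
\tau_y\{f,g\}=(-1)^{\ord_y(f)\ord_y(g)}
\bigl(f^{\ord_y(g)}/g^{\ord_y(f)}\bigr)(y)\in K(y)^*
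$$
(cf.\ \cite{GS} \S 7.5).

\subsection{Symbols from torsion points}
Let $E$ be an elliptic curve over $K$ with origin $O$, and let $w$ be
the order of the finite group $E(K)_{\rm tor}$. We write
$\sm(D)\in E(\ol K)$ for the sum of the points of a divisor $D$ on
$\ol E$. For a nonempty open $U\subset E$, Kummer theory gives
$$
H^1_\et(\ol U,\Z/m(1))=
\{h\in\ol K(E)^*/m~;~\ord_Q(h)\equiv0 \bmod m
\text{ for all }Q\in U(\ol K)\},
$$
and the residue of $h$ at $Q\notin U(\ol K)$ is
$\Res_Q(h)=\ord_Q(h)\bmod m$. For $U=E$ this group is identified with
$E[m]$ by $h\mapsto\sm(\frac1m\dv h)$. For $U=E-\{O\}$ it is the same
group, since $\dv h$ has degree zero. Thus $\rho_E$ and
$\rho_{E-\{O\}}$ both take values in
$$
H:=H^1(K,T_pE(1)).
$$
Let $W\subset H$ be the $\Z_p$-submodule generated by $\rho_E(K_2(E))$
and the torsion of $H$, and let $W_m$ be its image in
$H^1(K,E[m](1))$. By \eqref{HS}, {\it the regulator
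$K_2(E)\ot\Q_p\to H^2_\et(E,\Q_p(2))$ is surjective if and only if $W$
has finite index in $H$.}

\begin{prop}\label{key}
Let $f\in K(E)^*$ be a function whose zeros and poles are torsion
points of order prime to $p$. Let $L/K$ be a finite extension, and
$P\in E(L)$ a torsion point which is not a zero or pole of $f$.
If the $p$-primary component $P'$ of $P$ is killed by $m$, then
$$
w\cdot\Cor_{L/K}\bigl(\delta(f(P))\cup P'\bigr)\in W_m .
$$
\end{prop}

\begin{proof}
We may assume $P'\neq O$ and, by the projection formula, $L=K(P)$.
Let $x\in E$ be the closed point below $P$. The sum of the conjugates
of $P$ lies in $E(K)_{\rm tor}$, so there is $g\in K(E)^*$ with
$$
\dv g=w\bigl((x)-[L:K](O)\bigr).
$$
Choose $N\geq1$ prime to $p$ which kills $P-P'$ and all zeros and poles
of $f$. Put $U=E-E[mN]$. Then $f$ and $g$ are units on $U$, and
multiplication by $mN$ is a finite \'etale map $\pi:U\to E-\{O\}$. Put
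$$
z:=\pi_*\rho_U\{f,g\}\in H .
$$
In Quillen's localization sequence \cite{quillen}
$$
K_2(E)\lra K_2(E-\{O\})\lra K_1(K)\lra K_1(E)
$$
the last map is split by the push-forward to $\Spec K$. Hence
$\pi_*\{f,g\}$ lifts to $K_2(E)$, and (R1) shows that $z\in W$.

To find $z$ modulo $m$, we claim that the transfer
$\pi_*:H^1_\et(\ol U,\Z/m(1))\to E[m]$ is given by
\begin{equation}\label{trace}
\pi_*(h)=-\sum_{Q\in E[mN]}\Res_Q(h)\cdot NQ .
\end{equation}
Indeed, write $\dv h=mD+R$ with $R=\sum_{Q\in E[mN]}\ord_Q(h)(Q)$.
Then $\deg R=-m\deg D$ and $\sm(R)=-m\sm(D)$. The class $\pi_*(h)$ is
represented by the norm of $h$ along $\pi$, whose divisor is
$$
m\,\pi_*D+(\deg R)(O)=m\bigl(\pi_*D-(\deg D)(O)\bigr).
$$
So $\pi_*(h)=\sm(\pi_*D)=mN\sm(D)=-N\sm(R)$, which is \eqref{trace}.

After a twist, \eqref{trace} factors $-\pi_*$ into two maps of Galois
modules
$$
H^1_\et(\ol U,\Z/m(2))\xrightarrow{\ \Res\ }
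\bigoplus_{Q\in E[mN]}\Z/m(1)
\xrightarrow{\ (v_Q)\mapsto\sum NQ\ot v_Q\ }E[m](1).
$$
Apply $H^1(K,-)$. By Shapiro's lemma the middle term becomes
$\bigoplus_yK(y)^*/m$, where $y$ runs over the closed points of
$E[mN]$. By (R2) the first map sends $\rho_U\{f,g\}$ to its tame
symbols, up to sign. The second map is
$\sum_y\Cor_{K(y)/K}(\delta(\,\cdot\,)\cup Ny)$, where $y$ is viewed as
a point of $E(K(y))$. Therefore
$$
z\bmod m=\pm\sum_y\Cor_{K(y)/K}\bigl(\delta(\tau_y\{f,g\})\cup Ny\bigr).
$$
If $y\neq x$, then either $Ny=O$, or both $f$ and $g$ are units at $y$.
Only $y=x$ contributes, and there $\tau_x\{f,g\}=f(P)^w$ and $NP=NP'$.
So $z\bmod m$ is $\pm N$ times the class in the statement. Since $N$ is
invertible in $\Z_p$, we are done.
\end{proof}

\section{Tate curves and a theta quotient}\label{tate}
From now on $K$, $q$ and $E$ are as in Theorem \ref{mainthm}. For the
uniformization $E(\ol K)=\ol K^*/q^\Z$ and for theta functions we refer
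to \cite{tate} and \cite{silverman} Ch.~V.

\subsection{Two reductions}
If the theorem holds over a finite extension of $K$, then it holds over
$K$ by (R1), because the transfer is surjective on $\Q_p$-cohomology.
If it holds for the period $q^n$ with some $n\geq1$, then it holds for
$q$, because the pull-back by the isogeny
$K^*/q^\Z\to K^*/q^{n\Z}$, $u\mapsto u^n$, is bijective on the groups
\eqref{HS}. We therefore assume the following.
\begin{itemize}
\item $K=F(\mu_{p^s})$, where $F/\Q_p$ is finite unramified and
$s\geq1$.
\item $q=t^c$, where $t\in p^2\cO_K$ and $c\geq3$ is prime to $p$.
\end{itemize}
In particular the $p$-power roots of unity in $K$ form the group
$\mu_{p^s}$, and the integer ring $\cO_K$ is spanned over $\Z_p$ by
roots of unity.

\subsection{The function $f$}
The theta function
$\theta(u)=(1-u)\prod_{n\geq1}(1-q^nu)(1-q^nu^{-1})$ satisfies
$\theta(qu)=-u^{-1}\theta(u)$. Hence
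$$
f(u):=\frac{\theta(u)\,\theta(t^2u)}{\theta(tu)^2}
$$
is $q$-periodic, and defines an element of $K(E)^*$. Its zeros and
poles lie in $t^\Z/q^\Z\subset E[c]$, so Proposition \ref{key} applies
to it. Put $e(i)=1,-2,1$ for $i\equiv0,1,2\bmod c$ respectively, and
$e(i)=0$ otherwise. Then
\begin{equation}\label{product}
f(u)=(1-u)\prod_{i\geq1}(1-t^iu)^{e(i)}(1-t^iu^{-1})^{e(-i)} .
\end{equation}

\subsection{The weight exact sequence}
The uniformization gives exact sequences of Galois modules
$$
0\lra\mu_m\overset{a}{\lra}E[m]\overset{b}{\lra}\Z/m\lra0,
\qquad b(u)=j\ \text{ if }u^m=q^j,
$$
compatible as $m$ varies. We use the letters $a$, $b$ also for the
induced maps. Twisting and passing to the limit, we get an exact
sequence
$$
H^1(K,\Z_p(2))\overset{a}{\lra}H\overset{b}{\lra}
H^1(K,\Z_p(1))=\varprojlim_r K^*/p^r .
$$
So $W$ has finite index in $H$, and Theorem \ref{mainthm} follows, once
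we prove these two statements.
\begin{description}
\item[(Part I)] $b(W)$ has finite index in $H^1(K,\Z_p(1))$.
\item[(Part II)] $W$ contains $wp^s\cdot a(H^1(K,\Z_p(2)))$.
\end{description}

\section{Proof of Theorem \ref{mainthm} : Part I}\label{partI}

\begin{lem}\label{oneminus}
Let $\alpha=\zeta q^j$, where $\zeta\in K$ is a root of unity and
$j=\pm1$. Then $(1-\alpha)^{wp^s}\in b(W)$.
\end{lem}

\begin{proof}
Choose $N$ prime to $p$ with $\zeta^{Np^s}=1$. Let $m>1$, let
$u\in\ol K$ satisfy $u^m=\alpha$, and let $P\in E(K(u))$ be the
corresponding point. It is not a zero or pole of $f$, because
$\ord(u)/\ord(t)=\pm c/m$ is not an integer. Since
$(u^N)^{p^sm}=q^{jNp^s}$, the point $P$ is torsion, we have
$NP=NP'\in E[p^sm]$, and
$$
b(P')=jp^s\in\Z/p^sm .
$$
Apply Proposition \ref{key} at level $p^sm$ with $L=K(u)$, taking one
$u$ from each Galois orbit. Add the resulting classes and apply $b$.
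As corestriction on $L^*/p^sm$ is the norm, we find that
$A_m^{jwp^s}$ lies in the image of $b(W)$ in $K^*/p^sm$, where
$$
A_m:=\prod_{u^m=\alpha}f(u)\in K^* .
$$
From \eqref{product} and the identity
$\prod_{u^m=\alpha}(1-Xu^{\pm1})=1-X^m\alpha^{\pm1}$ we get
$$
A_m=(1-\alpha)\prod_{i\geq1}
(1-t^{im}\alpha)^{e(i)}(1-t^{im}\alpha^{-1})^{e(-i)} .
$$
This tends to $1-\alpha$ as $m\to\infty$. For a given $r$ we thus have
$A_m=1-\alpha$ in $K^*/p^r$ for all large $m$, and Lemma \ref{closed}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Part I]
It suffices to show that the elements $1-\alpha$ of
Lemma \ref{oneminus} generate a $\Z_p$-submodule of finite index in
$\varprojlim K^*/p^r$. Since $q\in p^2\cO_K$, the logarithm is an
isomorphism $1+q\cO_K\cong q\cO_K$, and
$$
\log(1-\zeta q)\equiv-\zeta q\mod pq\cO_K .
$$
The roots of unity span $\cO_K$, so by Nakayama's lemma the elements
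$1-\zeta q$ generate the $\Z_p$-module $1+q\cO_K$, which has finite
index in $\cO_K^*$. It remains to note that $1-q^{-1}$ has nonzero
valuation.
\end{proof}

\begin{rem}\label{ladic}
The same argument recovers T.~Sato's theorem for a prime $l\neq p$ and
any finite extension $K/\Q_p$. Take $l$-adic coefficients in
\S\ref{prelim}, and take $c$ prime to $l$. Here $H^1(K,\Q_l(2))=0$, and
the valuation identifies $H^1(K,\Q_l(1))$ with $\Q_l$. So the case
$\alpha=q^{-1}$ of Lemma \ref{oneminus} is all that is needed.
\end{rem}

\section{Proof of Theorem \ref{mainthm} : Part II}\label{partII}
Choose primitive $p^i$-th roots of unity $\zeta_i$ with
$\zeta_{i+1}^p=\zeta_i$. Put $K_i=F(\zeta_i)$, so that $K=K_s$, and let
$\cO_i=\cO_F[\zeta_i]$ be its integer ring. Fix $r\geq s$, put
$n=2r+1$, and consider the homomorphism
$$
\lambda:K_n^*\lra H^1(K,\Z/p^r(2)),\qquad
\lambda(x)=\Cor_{K_n/K}\bigl(\delta(x)\cup\zeta_r\bigr).
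$$

\subsection{Three lemmas on cyclotomic fields}

\begin{lem}\label{coker}
The cokernel of $\lambda$ is killed by $p^s$.
\end{lem}

\begin{proof}
The map $x\mapsto\delta(x)\cup\zeta_r$ is onto $H^1(K_n,\Z/p^r(2))$.
So the cokernel of $\lambda$ is dual to the kernel of the restriction
$$
H^1(K,\Z/p^r(-1))\lra H^1(K_n,\Z/p^r(-1)).
$$
This kernel is $H^1(\Gamma,\Z/p^r(-1))$ with $\Gamma=\Gal(K_n/K)$.
As $\Gamma$ is abelian, a cocycle $\varphi$ satisfies
$(\sigma-1)\varphi(\gamma)=(\gamma-1)\varphi(\sigma)$ for all
$\sigma,\gamma\in\Gamma$. Hence $(\sigma-1)\varphi$ is a coboundary.
Take $\sigma$ with $\sigma(\zeta_n)=\zeta_n^{1+p^s}$. Then $\sigma-1$
acts on $\Z/p^r(-1)$ as $p^s$ times a unit.
\end{proof}

\begin{lem}\label{kernel}
$\lambda$ vanishes on $1+p\cO_n$.
\end{lem}

\begin{proof}
For $i\geq1$ we have $\cO_{i+1}=\cO_i[X]/(X^p-\zeta_i)$, so the trace
maps $\cO_{i+1}$ into $p\cO_i$. For $j\geq1$ and $y\in\cO_{i+1}$ it
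follows that
$$
\Nm_{K_{i+1}/K_i}(1+p^jy)\in1+p^j\Tr(y)+p^{2j}\cO_i
\subset1+p^{j+1}\cO_i .
$$
After $n-r=r+1$ steps we see that $\Nm_{K_n/K_r}$ maps $1+p\cO_n$ into
$1+p^{r+2}\cO_r=(1+p^2\cO_r)^{p^r}$. On the other hand
$\lambda(x)=\Cor_{K_r/K}(\delta(\Nm_{K_n/K_r}x)\cup\zeta_r)$ by the
projection formula.
\end{proof}

\begin{lem}\label{generate}
The group $K_n^*$ is generated by $1+p\cO_n$ and the elements
$$
x_\eta:=\Nm_{K_n(\eta)/K_n}(1-\eta\zeta_n),
$$
where $\eta\in\ol K$ runs over the roots of unity of order prime to $p$.
\end{lem}

\begin{proof}
Since $x_1=1-\zeta_n$ is a uniformizer, it is enough to treat a unit
$x\in\cO_n^*$. Let $k=\cO_F/p$, which is also the residue field of
$K_n$, and let $\Phi$ be the $p^n$-th cyclotomic polynomial. Then
$\cO_n/p=k[X]/(\Phi)$ with $X=\zeta_n$. Represent $x\bmod p$ by
$G\in k[X]$. As $\Phi(0)=1$, we can arrange $G(0)=1$ by adding a
constant multiple of $\Phi$. Then $G$ is a product of irreducible
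polynomials with constant term $1$. Each of these has the form
$$
\prod_{\sigma\in\Gal(k(\bar\eta)/k)}(1-\sigma(\bar\eta)X),
\qquad\bar\eta\in\ol k^{\,*}.
$$
Let $\eta$ be the Teichm\"uller lift of $\bar\eta$. The extension
$K_n(\eta)/K_n$ is unramified with Galois group $\Gal(k(\bar\eta)/k)$,
so the displayed polynomial represents $x_\eta\bmod p$. Thus the unit
$x$ is congruent modulo $p$ to a product of elements $x_\eta$, and the
ratio of the two lies in $1+p\cO_n$.
\end{proof}

\subsection{Proof of Part II}
Let $\eta$ be a root of unity of order prime to $p$. Put $L=K_n(\eta)$,
and let $P\in E(L)$ be the point $u=\eta\zeta_n$. Its $p$-primary
component is $a(\zeta_n)$. It is not a zero or pole of $f$, since
$u\notin t^\Z$. As $u$ is a unit and $p$ divides $t$, the product
\eqref{product} shows that $f(P)\in(1-\eta\zeta_n)(1+p\cO_L)$. Hence
$$
\Nm_{L/K_n}f(P)\in x_\eta\,(1+p\cO_n).
$$
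By Lemma \ref{kernel} and the projection formula,
$$
\lambda(x_\eta)=\lambda(\Nm_{L/K_n}f(P))
=\Cor_{L/K}\bigl(\delta(f(P))\cup\zeta_r\bigr).
$$
Now apply Proposition \ref{key} to $P$ with $m=p^n$, and reduce modulo
$p^r$. The reduction $E[p^n]\to E[p^r]$ is multiplication by $p^{n-r}$,
which takes $a(\zeta_n)$ to $a(\zeta_r)$. We obtain
$$
w\cdot a(\lambda(x_\eta))\in W_{p^r}.
$$
By Lemmas \ref{kernel} and \ref{generate} the classes $\lambda(x_\eta)$
generate the image of $\lambda$. By Lemma \ref{coker} we conclude that
$$
wp^s\cdot a\bigl(H^1(K,\Z/p^r(2))\bigr)\subset W_{p^r}.
$$
This holds for every $r\geq s$, and $wp^s$ is independent of $r$.
Lemma \ref{closed} therefore gives $wp^s\cdot a(y)\in W$ for all
$y\in H^1(K,\Z_p(2))$. Part II is proved, and with it
Theorem \ref{mainthm}. \qed

\end{document}
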